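\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathscr D}
\newcommand{\M}{\mathscr M}
\newcommand{\bS}{\mathbf S}
\newcommand{\bP}{\mathbf P}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hm}{\mathbf H\mu}
\newcommand{\Ha}{\mathbf H\alpha}

\begin{document}

\title{Analytic Mehler Semigroups Are Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Ornstein-Uhlenbeck semigroups driven by L\'evy noise in a separable Banach space $E$ are analytic on $L^p(E,\mu)$, where $\mu$ is the stationary law. Analyticity forces the noise to be Gaussian, and in that case a criterion is known. More precisely, if a generalized Mehler semigroup $\bP$ with generator $L$ has any jumps, then
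$$\|LP(t)\|_{p}\ge \frac{c}{t^{3/2}\log(1/t)}$$
for small $t$ and all $1\le p<\infty$. For $p>1$ this rate, including the logarithm, is attained by a one-dimensional example. We also show that in the presence of jumps the maximal operator of $\bP$ is not of weak type $(p,p)$ for any finite $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the regularity in time of the transition semigroup of the linear equation
\begin{equation}\label{eq:SCP}
dX(t)=AX(t)\,dt+dZ(t),\qquad X(0)=x.
\end{equation}
Here $A$ generates a $C_0$-semigroup $\bS=\{S(t)\}_{t\ge0}$ on a separable real Banach space $E$ and $Z$ is a L\'evy noise. If $\mu_t$ denotes the law at time $t$ of the solution started at $0$, the transition semigroup $\bP=\{P(t)\}_{t\ge0}$ is
\begin{equation}\label{eq:Mehler}
P(t)f(x)=\int_E f(S(t)x+y)\,d\mu_t(y).
\end{equation}
Semigroups of this form are called \emph{generalized Mehler semigroups}; see \cite{CM,BRS,FR} and the survey \cite{Ap}. When there is an invariant probability measure $\mu$, they act as contractions on $L^p(E,\mu)$, and one may ask when they are analytic there.

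For Gaussian noise this question has a complete answer. In finite dimensions with nondegenerate noise the semigroup is analytic \cite{Lu}, while Fuhrman \cite{Fu} showed that analyticity can fail in general. Necessary and sufficient conditions were found by Goldys \cite{Go} for Hilbert spaces and by Goldys and van Neerven \cite{GN} for Banach spaces. The optimal sector was determined in \cite{CFMP,MN}.

For noise with jumps there is a description of $\bP$ by second quantization \cite{Pe}, and a Schauder theory in spaces of continuous functions \cite{LR}. To our knowledge, however, it has not been decided which of these semigroups are analytic on $L^p(E,\mu)$. There is evidence in both directions. By a theorem of Weiss \cite{We}, an autoregression in discrete time can be reversible only if it is Gaussian. But analyticity is much weaker than reversibility, and Handa \cite{Ha} found nonreversible branching processes with jumps which satisfy the sector condition.

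We show that no Mehler semigroup with jumps is analytic, and that it misses analyticity by a definite amount. An analytic semigroup with generator $L$ satisfies $\|LP(t)\|=O(1/t)$ as $t\downarrow0$. We prove that if one of the measures $\mu_t$ is not Gaussian, then
\begin{equation}\label{eq:gap}
\|LP(t)\|_p\ge\frac{c}{t^{3/2}\log(1/t)},\qquad 0<t<t_0,\quad 1\le p<\infty.
\end{equation}
No assumptions are made on the geometry of $E$, the spectrum of $A$, the moments of the noise, or the uniqueness of $\mu$. Together with the Gaussian criterion of \cite{GN}, this gives a necessary and sufficient condition for analyticity for equation \eqref{eq:SCP}.

The rate in \eqref{eq:gap} has the following informal explanation. A cluster of $R$ similar jumps has probability about $e^{-R\log R}$, and the drift moves the resulting state at a speed of order $R$. The measure of the set of such states changes by a bounded factor over a time $t\approx1/(R\log R)$. During this time the noise blurs a linear coordinate by only $\sqrt t$. Therefore $P(t)$ and $P(t+h)$ can be told apart as soon as $hR$ exceeds $\sqrt t$. In infinite dimensions we have no pointwise information on $\mu$ with which to make this precise. Instead we follow one functional along its orbit under the adjoint of $\bS$, and select a suitable piece of the orbit by averaging. The tail $e^{-R\log R}$ is classical \cite[Section 26]{Sa}. Oscillating test functions are also a familiar way to disprove norm continuity of Ornstein-Uhlenbeck semigroups in the supremum norm; cf.\ \cite{NP}.

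\medskip
The paper is arranged as follows. Section \ref{sec:prelim} fixes the setting and reduces matters to symmetric noise. Section \ref{sec:sets} contains the main construction. In Section \ref{sec:gap} we prove \eqref{eq:gap}, with a stronger bound for less active noise, and deduce the characterization of analyticity. In Section \ref{sec:max} the same construction shows that the maximal inequality fails in every $L^p(E,\mu)$ with $p<\infty$. In Section \ref{sec:example} we prove that \eqref{eq:gap} is sharp for every $1<p<\infty$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Infinitely divisible measures}
All measures are Borel measures on $E$. We write $\widehat\kappa$ for the Fourier transform of a probability measure $\kappa$, and $T\kappa$ for its image under a bounded operator $T$. Gaussian measures are allowed to be degenerate and noncentred.

We use the following standard facts \cite[Chapter 5]{Li}. An infinitely divisible measure $\kappa$ has a unique L\'evy measure $M$ on $E\setminus\{0\}$, which is finite outside every neighbourhood of $0$. It is Gaussian if and only if $M=0$. L\'evy measures add under convolution, and the L\'evy measure of $T\kappa$ is the restriction of $TM$ to $E\setminus\{0\}$. If $\kappa$ is symmetric, then
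\begin{equation}\label{eq:LK}
-\log\widehat\kappa(x^*)=\tfrac12\lb Q_\kappa x^*,x^*\rb+\int\big(1-\cos\lb y,x^*\rb\big)\,dM(y),
\end{equation}
where $Q_\kappa$ is the covariance of the Gaussian part. Finally, if $M(F)<\infty$, then $\kappa$ is the convolution of some probability measure with the compound Poisson measure $e(M|_F)$ of intensity $M|_F$.

\subsection{The general setting}
We work under the following hypothesis.
\begin{itemize}
\item $(\Hm)$: The measures $\mu_t$, $t\ge0$, are infinitely divisible probability measures which converge weakly to $\mu_0=\delta_0$ as $t\downarrow0$, $\mu$ is a probability measure, and
$$\mu_{t+s}=\mu_t*S(t)\mu_s,\qquad \mu=\mu_t*S(t)\mu,\qquad s,t\ge0.$$
\end{itemize}
The first identity says that \eqref{eq:Mehler} defines a semigroup, and the second that $\mu$ is invariant. Thus $\bP$ is a $C_0$-semigroup of contractions on the complex space $L^p(E,\mu)$ for $1\le p<\infty$. Its generator is denoted by $L$. We write $\|\cdot\|_p$ both for the norm of this space and for the operator norm, and put $\|LP(t)\|_p=\infty$ if $P(t)$ does not map into $\D(L)$.

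We say that $\bP$ \emph{has jumps} if $\mu_t$ is not Gaussian for some $t>0$. The L\'evy measure of $\mu_t$ is denoted by $M_t$. After passing to an equivalent norm we may assume that $\|S(t)\|\le e^{\omega t}$ with $\omega\ge0$.

The activity of the noise is measured by a number $\alpha\in(0,2]$.
\begin{itemize}
\item $(\Ha)$: There is a constant $C$ such that $-\log|\widehat\mu_1(x^*)|\le C(1+\|x^*\|^\alpha)$ for all $x^*\in E^*$.
\end{itemize}
\emph{This always holds with $\alpha=2$.} Indeed, $\Psi=-\log|\widehat\mu_1|$ is bounded on a ball about $0$ because $\mu_1$ is tight, and $\Psi(2x^*)\le4\Psi(x^*)$ by \eqref{eq:LK} applied to the symmetrization of $\mu_1$.

The \emph{maximal operator} of $\bP$ is
$$\M f=\sup\{P(t)|f|:\ t\in(0,1)\cap\mathbb Q\}.$$

\subsection{Symmetrization}
Let $\widetilde\mu_t$ and $\widetilde\mu$ be the images of $\mu_t\otimes\mu_t$ and $\mu\otimes\mu$ under $(x,x')\mapsto x-x'$. They satisfy $(\Hm)$, and they inherit $(\Ha)$. The associated semigroup $\widetilde\bP$ has jumps if $\bP$ does. Let $\widetilde\M$ be its maximal operator.

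\begin{lemma}[$\Hm$]\label{lem:sym}
Let $1\le p<\infty$.
\begin{enumerate}
\item $\|\widetilde P(s)-\widetilde P(t)\|_p\le2\|P(s)-P(t)\|_p$ for all $s,t\ge0$.
\item If $\M$ is bounded on $L^p(E,\mu)$, then $\widetilde\M$ is bounded on $L^p(E,\widetilde\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula $Jf(x,x')=f(x-x')$ defines an isometry from $L^p(E,\widetilde\mu)$ into $L^p(E\times E,\mu\otimes\mu)$. We have $J\widetilde P(t)=P_1(t)P_2(t)J$, where the subscript indicates the variable on which an operator acts. Assertion (1) follows from Fubini's theorem and the identity
$$P_1(s)P_2(s)-P_1(t)P_2(t)=(P_1(s)-P_1(t))P_2(s)+P_1(t)(P_2(s)-P_2(t)).$$
Assertion (2) follows from $J\widetilde\M f\le\M_1\M_2Jf$.
\end{proof}

\section{Sets which are transported by the drift}\label{sec:sets}

Throughout this section we assume that \emph{the measures $\mu_t$ are symmetric and $\bP$ has jumps}. We shall use that for $x\in E$ and $x^*\in\D(A^*)$ the function $s\mapsto\lb S(s)x,x^*\rb$ is continuously differentiable, with derivative $\lb S(s)x,A^*x^*\rb$.

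The first lemma produces states of large velocity.

\begin{lemma}[$\Hm$]\label{lem:tail}
There exist $\xi\in\D(A^{*2})$ and constants $\sigma>\delta>0$ and $C_0>0$ such that $\eta:=A^*\xi$ satisfies
$$\mu\big\{x:\ \lb S(s)x,\eta\rb\ge N,\ \|x\|\le C_0N\big\}\ge e^{-C_0N\log N}$$
whenever $|s-\sigma|\le\delta$ and $N\ge2$.
\end{lemma}

\begin{proof}
Choose $\tau>0$ with $M_\tau\ne0$. We claim that the support of $M_\tau$ contains a point $y_0$ which is not fixed by $\bS$. Otherwise $S(t)M_\tau=M_\tau$ for all $t$, and $(\Hm)$ gives $M_{n\tau}=nM_\tau$. By \eqref{eq:LK},
$$|\widehat\mu(x^*)|\le\widehat\mu_{n\tau}(x^*)\le\exp\Big(-n\int\big(1-\cos\lb y,x^*\rb\big)\,dM_\tau(y)\Big),\qquad n\ge1.$$
Since $\widehat\mu$ has no zeros in some ball about $0$, the integral vanishes for all $x^*$ in this ball. This is impossible, because for a nonzero point $y$ in the support we can find such an $x^*$ with $0<\lb y,x^*\rb<2\pi$. The claim follows.

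The space $\D(A^{*2})$ separates the points of $E$. Hence $s\mapsto\lb S(s)y_0,\xi\rb$ is nonconstant for some $\xi\in\D(A^{*2})$. After multiplying $\xi$ by a scalar we have $\lb S(\sigma)y_0,\eta\rb=3$ for some $\sigma>0$. Choose $\delta\in(0,\sigma)$ and an open ball $F$ about $y_0$ such that
$$\lb S(s)y,\eta\rb\ge2,\qquad y\in F,\quad|s-\sigma|\le\delta.$$
Then $F$ has positive distance from $0$, so $\lambda:=M_\tau(F)$ is positive and finite. Since $\mu=\mu_\tau*S(\tau)\mu$, we can write $\mu=e(M_\tau|_F)*\kappa$ for a probability measure $\kappa$.

Fix a bounded set of $\kappa$-measure at least $\frac12$. With probability at least $\frac12e^{-\lambda}\lambda^m/m!$, a sample $x$ from $\mu$ is the sum of a point of this set and exactly $m$ points of $F$. On this event
$$\lb S(s)x,\eta\rb\ge2m-C,\qquad\|x\|\le C(m+1),$$
with $C$ independent of $m$ and $s$. It remains to take $m=\lceil N+C\rceil$.
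\end{proof}

From now on we write
$$\e=\tfrac1{24},\qquad R=R(t)=\frac1{t\log(1/t)},\qquad I_t=[t,\,t+t^{5/4}].$$

\begin{proposition}[$\Hm$, $\Ha$]\label{prop:sets}
There exist $K>0$, $c\in(0,1]$ and $t_0>0$ with the following property. For every $0<t<t_0$ there are Borel sets $U,V\subseteq E$ and a functional $\zeta\in\D(A^*)$ such that, with $a:=Kt^{1/\alpha}$:
\begin{enumerate}
\item $\mu(V)\ge c\,\mu(U)>0$;
\item for all $x\in V$ and $u\in I_t$ we have $\frac{d}{du}\lb S(u)x,\zeta\rb\ge R$;
\item for all $x\in V$ and $u\in I_t$ we have
$$\mu_u\big\{y:\ S(u)x+y\in U,\ |\lb y,\zeta\rb|\le a\big\}\ge1-\e.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi,\eta,\sigma,\delta,C_0$ be as in Lemma \ref{lem:tail}. The constants $C_1,C_2,\dots$ below depend neither on $t$ nor on $K$, and $t$ is always assumed to be sufficiently small. Put $n=\lfloor\sigma/t\rfloor$ and
$$\xi_k=S^*(kt)\xi,\qquad\eta_k=S^*(kt)\eta=A^*\xi_k,\qquad0\le k\le n.$$

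\emph{Step 1: A chain of sets.} Define radii by $\varrho_n=2C_0R$ and $\varrho_k=e^{2\omega t}\varrho_{k+1}+1$. Then $\varrho_k\le e^{2\omega\sigma}(2C_0R+n)\le C_1/t$. For $\|x\|\le C_1/t$, $u\in I_t$ and $k<n$ we have
\begin{equation}\label{eq:drift}
\big|\lb S(u)x,\eta_k\rb-\lb x,\eta_{k+1}\rb\big|=\Big|\int_t^u\lb S(kt+v)x,A^*\eta\rb\,dv\Big|\le C_2t^{1/4}.
\end{equation}
Let $b=(C_2+1)t^{1/4}$ and
$$U_k=\{x:\ \lb x,\eta_k\rb\ge R+kb,\ \|x\|\le\varrho_k\},\qquad0\le k\le n.$$
Suppose $x\in U_{k+1}$ and $u\in I_t$. Then $u\le2t$, and \eqref{eq:drift} gives
\begin{equation}\label{eq:speed}
\frac{d}{du}\lb S(u)x,\xi_k\rb=\lb S(u)x,\eta_k\rb\ge R+kb+t^{1/4}.
\end{equation}
Consequently
\begin{equation}\label{eq:step}
\|y\|\le1\ \text{ and }\ \lb y,\eta_k\rb\ge-t^{1/4}\quad\Longrightarrow\quad S(u)x+y\in U_k.
\end{equation}
Since $\mu_u\to\delta_0$ weakly, we also have
\begin{equation}\label{eq:small}
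\mu_u\{\|y\|>1\}\le\e/2,\qquad0\le u\le2t.
\end{equation}

\emph{Step 2: Most consecutive sets have comparable measure.} We have $nb=O(t^{-3/4})$, so $nb\le R$. Also $|nt-\sigma|\le\delta$ and $2R\log(2R)\le2/t$. Lemma \ref{lem:tail} with $N=2R$ therefore gives
$$\mu(U_n)\ge e^{-2C_0/t}\ge e^{-C_3n}.$$
By symmetry, $\mu_t\{\lb y,\eta_k\rb\ge0\}\ge\frac12$. Together with \eqref{eq:step} and \eqref{eq:small} this shows that $P(t)\one_{U_k}\ge\frac14$ on $U_{k+1}$. By invariance, $\mu(U_k)\ge\frac14\mu(U_{k+1})$. Thus all the sets have positive measure, and the numbers
$$d_k:=\log\frac{4\mu(U_k)}{\mu(U_{k+1})},\qquad0\le k<n,$$
are nonnegative. Their sum is at most $n\log4-\log\mu(U_n)\le C_4n$. Hence $d_k\le4C_4$ for at least $3n/4$ values of $k$.

\emph{Step 3: In most steps the noise is small.} Put $\Psi_s=-\log\widehat\mu_s\ge0$. By $(\Hm)$,
$$\Psi_{s+s'}(x^*)=\Psi_s(x^*)+\Psi_{s'}(S^*(s)x^*).$$
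In particular $\Psi_s$ increases with $s$. Using this identity and $(\Ha)$ we obtain
\begin{equation}\label{eq:sum}
\sum_{k<n}\Psi_{2t}(S^*(kt)x^*)\le2\Psi_{(n+1)t}(x^*)\le2\Psi_{\lceil\sigma\rceil+1}(x^*)\le C_5(1+\|x^*\|^\alpha).
\end{equation}
For $|z|\ge1$ we have $\int_0^1(1-\cos rz)\,dr\ge\frac17$, and moreover $1-\widehat\mu_u\le\Psi_u$. It follows that for all $u\le2t$,
$$\mu_u\{|\lb y,\xi_k\rb|>a\}+\mu_u\{|\lb y,\eta_k\rb|>a\}\le e_k,$$
where
$$e_k:=7\int_0^1\big(\Psi_{2t}(r\xi_k/a)+\Psi_{2t}(r\eta_k/a)\big)\,dr.$$
By \eqref{eq:sum},
$$\frac1n\sum_{k<n}e_k\le\frac{C_6}n(1+a^{-\alpha})\le C_7(t+K^{-\alpha}).$$
Fix $K$ with $C_7K^{-\alpha}\le\e/16$. For small $t$ the right hand side is at most $\e/8$. Then $e_k\le\e/2$ for at least $3n/4$ values of $k$.

\emph{Step 4: Conclusion.} Choose $k<n$ with $d_k\le4C_4$ and $e_k\le\e/2$, and put
$$U=U_k,\qquad V=U_{k+1},\qquad\zeta=\xi_k.$$
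Then (1) holds with $c=e^{-4C_4}$, and (2) follows from \eqref{eq:speed}. Since $1/\alpha\ge\frac12$, we have $a\le t^{1/4}$ for small $t$. Hence (3) follows from \eqref{eq:step}, \eqref{eq:small} and the bound on $e_k$.
\end{proof}

\section{Time regularity and analyticity}\label{sec:gap}

We now drop the assumption of symmetry. Recall that $\alpha=2$ is always admissible in the next theorem.

\begin{theorem}[$\Hm$, $\Ha$]\label{thm:gap}
Suppose that $\bP$ has jumps. There exist $c_1,c_2,t_1>0$ such that for all $1\le p<\infty$ and $0<t<t_1$,
\begin{equation}\label{eq:disc}
\|P(t+h)-P(t)\|_p\ge c_1,\qquad\text{where }\ h=c_2\,t^{1+1/\alpha}\log(1/t).
\end{equation}
Consequently
$$\|LP(t)\|_p\ge\frac{c_1}{c_2\,t^{1+1/\alpha}\log(1/t)},\qquad0<t<t_1.$$
\end{theorem}

\begin{proof}
The second assertion follows from the first, since $\bP$ is contractive and
$$P(t+h)-P(t)=\int_0^hP(s)LP(t)\,ds$$
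whenever $P(t)$ maps into $\D(L)$. To prove \eqref{eq:disc} we may assume, by Lemma \ref{lem:sym}, that the measures $\mu_t$ are symmetric. Let $U,V,\zeta,a$ be as in Proposition \ref{prop:sets} and put
$$h=\frac{2a}{\e R}=\frac{2K}{\e}\,t^{1+1/\alpha}\log(1/t).$$
For small $t$ we have $t+h\in I_t$. Consider the functions
$$f_r(x)=\one_U(x)\,e^{ir\lb x,\zeta\rb},\qquad0\le r\le\e/a.$$
On the event in Proposition \ref{prop:sets}(3) we have $|e^{ir\lb y,\zeta\rb}-1|\le\e$. Its complement has probability at most $\e$. Therefore
$$\big|P(u)f_r(x)-e^{ir\lb S(u)x,\zeta\rb}\big|\le3\e,\qquad x\in V,\quad u\in I_t.$$
Write $\Delta=P(t+h)-P(t)$ and $\theta(x)=\lb S(t+h)x-S(t)x,\zeta\rb$. For $x\in V$ we obtain
$$|\Delta f_r(x)|\ge|e^{ir\theta(x)}-1|-6\e\ge\tfrac34-\cos(r\theta(x)).$$
By Proposition \ref{prop:sets}(2), $\theta(x)\ge hR=2a/\e$. Hence the mean of $\cos(r\theta(x))$ over $0\le r\le\e/a$ is at most $\frac12$. By Fubini's theorem there is an $r$ with
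$$\int_V|\Delta f_r|\,d\mu\ge\tfrac14\mu(V).$$
H\"older's inequality and Proposition \ref{prop:sets}(1) now give
$$\|\Delta f_r\|_p\ge\tfrac14\mu(V)^{1/p}\ge\tfrac c4\,\mu(U)^{1/p}=\tfrac c4\|f_r\|_p.\qedhere$$
\end{proof}

\begin{corollary}[$\Hm$]\label{cor:gauss}
Each of the following conditions implies that all the measures $\mu_t$ are Gaussian:
\begin{enumerate}
\item $\liminf_{t\downarrow0}t^{3/2}\log(1/t)\|LP(t)\|_p=0$ for some $1\le p<\infty$;
\item $\bP$ is analytic on $L^p(E,\mu)$ for some $1\le p<\infty$;
\item $L$ satisfies the sector condition on $L^2(E,\mu)$, that is, there is a constant $C$ such that for all real $f,g\in\D(L)$,
$$|(Lf,g)|\le C\,(f-Lf,f)^{1/2}(g-Lg,g)^{1/2}.$$
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) apply the theorem with $\alpha=2$. Condition (2) implies (1). Condition (3) implies (2) with $p=2$; see \cite[Section I.2]{MR}.
\end{proof}

We apply this to equation \eqref{eq:SCP}. Let $j:H\hookrightarrow E$ be a continuously embedded real Hilbert space and put $Q=jj^*$. Let $z\in E$ and let $\nu$ be a L\'evy measure on $E$. The noise is the sum of a cylindrical Wiener process with Cameron-Martin space $H$, a drift $z$, and a jump process with L\'evy measure $\nu$. Its exponent is
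$$\psi(x^*)=\tfrac12\lb Qx^*,x^*\rb-i\lb z,x^*\rb+\int\big(1-e^{i\lb y,x^*\rb}+i\lb y,x^*\rb\one_{\{\|y\|\le1\}}\big)\,d\nu(y),$$
and
\begin{equation}\label{eq:levy}
\widehat\mu_t(x^*)=\exp\Big(-\int_0^t\psi(S^*(s)x^*)\,ds\Big).
\end{equation}
If $Q=0$ and $\int_{\|y\|\le1}\|y\|^\alpha\,d\nu<\infty$, then $(\Ha)$ holds for this value of $\alpha$.

We need the Gaussian criterion of Goldys and van Neerven \cite[Theorem 8.3]{GN}. Suppose that $\nu=0$ and $z=0$, that the covariances $Q_t$ of $\mu_t$ converge in the weak operator topology to $Q_\infty\in\mathscr L(E^*,E)$, and that $\mu$ is the centred Gaussian measure with covariance $Q_\infty$. Then $Q_\infty$ maps $\D(A^*)$ into $\D(A)$, and $\bP$ is analytic on $L^2(E,\mu)$ if and only if there is a constant $C$ such that
\begin{equation}\label{eq:GN}
AQ_\infty x^*\in H\quad\text{and}\quad\|AQ_\infty x^*\|_H\le C\|j^*x^*\|_H,\qquad x^*\in\D(A^*).
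\end{equation}

\begin{theorem}[$\Hm$]\label{thm:char}
Suppose that the measures $\mu_t$ satisfy \eqref{eq:levy} and converge weakly to $\mu$ as $t\to\infty$. For $1<p<\infty$ the following assertions are equivalent:
\begin{enumerate}
\item $\bP$ is analytic on $L^p(E,\mu)$;
\item $\nu=0$, and the covariance $Q_\infty$ of the Gaussian measure $\mu$ satisfies \eqref{eq:GN}.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Corollary \ref{cor:gauss} the measure $\mu_1$ is Gaussian. Comparing the L\'evy measures of the one-dimensional projections in \eqref{eq:levy}, we find
$$\int_0^1\nu\{y:\ \lb S(s)y,x^*\rb\ne0\}\,ds=0,\qquad x^*\in E^*.$$
By Fubini's theorem and continuity in $s$, we have $\lb y,x^*\rb=0$ for $\nu$-almost all $y$. Since countably many functionals separate the points of $E$, it follows that $\nu=0$.

It remains to prove the equivalence when $\nu=0$. In that case $\mu$ is a weak limit of Gaussian measures. So it is Gaussian, and its covariance is the weak limit of the $Q_t$. If $m$ is the mean of $\mu$, then invariance shows that $\mu_t$ has mean $m-S(t)m$. Translation by $m$ therefore reduces us to the case $z=0$. Since $\bP$ is contractive on $L^1$ and on $L^\infty$, Stein's interpolation theorem shows that analyticity on $L^p(E,\mu)$ does not depend on $p\in(1,\infty)$. The criterion quoted above completes the proof.
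\end{proof}

\section{The maximal operator}\label{sec:max}

The maximal operator of a symmetric Markov semigroup is bounded on $L^p$ for $1<p<\infty$ \cite{St}. The same is true for positive contraction semigroups which are bounded analytic \cite{LX}. For nondegenerate Gaussian Ornstein-Uhlenbeck semigroups in finite dimensions it is even of weak type $(1,1)$ \cite{CCS}. None of these bounds survives the addition of jumps.

\begin{theorem}[$\Hm$]\label{thm:max}
If $\bP$ has jumps, then $\M$ is not of weak type $(p,p)$ with respect to $\mu$ for any $1\le p<\infty$.
\end{theorem}

\begin{proof}
Since $\M$ is bounded on $L^\infty$, weak type $(p,p)$ would imply boundedness on $L^q$ for $q>p$ by the Marcinkiewicz theorem. By Lemma \ref{lem:sym} it is therefore enough to show that $\M$ is unbounded on every $L^q(E,\mu)$, $q<\infty$, when the $\mu_t$ are symmetric.

We use Proposition \ref{prop:sets} with $\alpha=2$. Fix an integer $m\ge1$. Since $Rt^{5/4}/a\to\infty$ as $t\downarrow0$, we can choose $t$ so small that $I_t\subseteq(0,1)$ and $Rt^{5/4}\ge4a(m+1)$. The sets
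$$U^l=\big\{x\in U:\ \lb x,\zeta\rb\in[4al,4a(l+1))+4am\mathbb Z\big\},\qquad0\le l<m,$$
form a partition of $U$. Choose $l$ with $\mu(U^l)\le\mu(U)/m$.

Let $x\in V$. As $u$ runs through $I_t$, the continuous function $\lb S(u)x,\zeta\rb$ increases by at least $4a(m+1)$. So there is a rational $u\in I_t$ for which it lies at distance less than $a$ from the midpoint of one of the intervals defining $U^l$. For this $u$, Proposition \ref{prop:sets}(3) gives $P(u)\one_{U^l}(x)\ge1-\e$. Thus $\M\one_{U^l}\ge\frac12$ on $V$. In particular $\mu(U^l)>0$, and
$$\|\M\one_{U^l}\|_q^q\ge2^{-q}\mu(V)\ge2^{-q}c\,m\,\|\one_{U^l}\|_q^q.$$
Since $m$ was arbitrary, $\M$ is unbounded.
\end{proof}

\section{An extremal example}\label{sec:example}

Let $E=\R$, let $B$ be a standard Brownian motion, and let $N$ be an independent Poisson process of rate $1$. We consider
\begin{equation}\label{eq:ex}
dX(t)=-X(t)\,dt+\sqrt2\,dB(t)+dN(t).
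\end{equation}
On smooth functions the generator is
$$Lf(x)=f''(x)-xf'(x)+f(x+1)-f(x).$$

\begin{theorem}\label{thm:sharp}
For equation \eqref{eq:ex} and every $1<p<\infty$ there are constants $c_p,C_p>0$ such that for all sufficiently small $t>0$,
$$\frac{c_p}{t^{3/2}\log(1/t)}\le\|LP(t)\|_p\le\frac{C_p}{t^{3/2}\log(1/t)}.$$
\end{theorem}

The lower bound is Theorem \ref{thm:gap}. The upper bound rests on a weighted estimate. Below, $q$ is the exponent conjugate to $p$, the constants may depend on $p$, and $R=1/(t\log(1/t))$ as before.

\begin{lemma}\label{lem:weight}
Let $1<p<\infty$. Consider a Mehler semigroup $P(t)g(x)=\E g(e^{-t}x+Y_t)$ on $\R$ whose invariant measure has a density $w$. Assume that:
\begin{enumerate}
\item $(\E|Y_t|^q)^{1/q}\le Ct^\beta$ for some $\beta>0$ and all $t\le1$;
\item on each of the half-lines $\{x>1\}$ and $\{x<-1\}$, either $w=0$, or $w$ is positive and continuously differentiable with $-\operatorname{sgn}(x)\,w'(x)/w(x)\ge\log|x|$.
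\end{enumerate}
Then $\|xP(t)g\|_p\le C'R\|g\|_p$ for all sufficiently small $t$.
\end{lemma}

\begin{proof}
On $\{|x|\le R\}$ the estimate follows from contractivity. For $|x|>R$ write $P(t)g=T_1g+T_2g$, where $T_1g(x)$ is the expectation over the event $\{|Y_t|<t|x|/4\}$ and $T_2g(x)$ is the expectation over its complement. By the inequalities of H\"older and Markov,
$$|x|\,|T_2g(x)|\le\frac4t\,(\E|Y_t|^q)^{1/q}\,\big(P(t)|g|^p(x)\big)^{1/p}.$$
The $L^p$-norm of the right hand side is at most $4Ct^{\beta-1}\|g\|_p\le R\|g\|_p$ for small $t$.

On the event $\{|Y_t|<t|x|/4\}$, the point $y=e^{-t}x+Y_t$ has the same sign as $x$ and satisfies $|x|/2\le|y|\le(1-t/4)|x|$. For $|x|>R$ and small $t$ we have $\log(|x|/2)\ge\frac12\log(1/t)$. Hence (2) gives $w(x)\le e^{-|x|/(8R)}w(y)$, and therefore
$$|x|^pw(x)\le C''R^pw(y).$$
By Jensen's inequality, Fubini's theorem and the substitution $x\mapsto y$,
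$$\int_{|x|>R}|x|^p|T_1g(x)|^pw(x)\,dx\le C''R^pe^t\int_\R|g(y)|^pw(y)\,dy.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step 1: The weighted estimate.} The solution of \eqref{eq:ex} is the sum of two independent Ornstein-Uhlenbeck processes, driven by $\sqrt2B$ and by $N$. We check that Lemma \ref{lem:weight} applies to both.

For the first the invariant measure is standard Gaussian, and we may take $\beta=\frac12$. For the second we have $0\le Y_t\le N(t)$, and we may take $\beta=1/q$. Its invariant measure is the Dickman distribution \cite{PW}. The density $w$ of this distribution vanishes on $(-\infty,0)$, is positive, continuous and nonincreasing on $(0,\infty)$, and satisfies
$$-xw'(x)=w(x-1),\qquad xw(x)=\int_{x-1}^xw(v)\,dv,\qquad x>1.$$
Put $m_k=\inf_{x>k}(-w'(x)/w(x))$. We have
$$-\frac{w'(x)}{w(x)}=w(x-1)\Big/\int_{x-1}^xw(v)\,dv,$$
so $m_1\ge1$. For $x>k+1$ the last integral is at most $w(x-1)(1-e^{-m_k})/m_k$. Thus
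$$m_{k+1}\ge\frac{m_k}{1-e^{-m_k}}\ge m_k+e^{-m_k},$$
and hence $e^{m_{k+1}}\ge e^{m_k}+1$. By induction $m_k\ge\log(k+1)$, which proves condition (2) of the lemma.

Regard $g$ as the function $g(x_1+x_2)$ on the product of the two invariant measures. The semigroup then acts as the product of the two one-dimensional semigroups. Using $|x_1+x_2|\le|x_1|+|x_2|$ and the lemma in each variable, we obtain for equation \eqref{eq:ex}
\begin{equation}\label{eq:xP}
\|xP(t)g\|_p\le CR\|g\|_p.
\end{equation}

\emph{Step 2: The time derivative.} Let $f\in C_c^\infty(\R)$, so that $f\in\D(L)$. Let $G$ be a standard Gaussian variable and let $\vartheta_1,\vartheta_2,\dots$ be uniform on $[0,1]$, all independent of each other and of $N$. With $s_t=(1-e^{-2t})^{1/2}$ we have
$$P(t)f(x)=\E f(X),\qquad X=e^{-t}x+s_tG+\sum_{k\le N(t)}e^{-t\vartheta_k}.$$
Gaussian integration by parts gives
$$(P(t)f)'(x)=e^{-t}\,\E f'(X)=e^{-t}s_t^{-1}\,\E[f(X)G].$$
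By H\"older's inequality and the invariance of $\mu$, it follows that
\begin{equation}\label{eq:grad}
\|(P(t)f)'\|_p\le Ct^{-1/2}\|f\|_p.
\end{equation}
Next we differentiate in $t$, both in the argument of $f$ and in the Poisson weights $e^{-t}t^k/k!$, and integrate by parts in $G$. This gives
$$LP(t)f(x)=-x\,(P(t)f)'(x)+\E[f(X)W_t],$$
where
$$W_t=\frac{s_t'}{s_t}(G^2-1)-\frac G{s_t}\sum_{k\le N(t)}\vartheta_ke^{-t\vartheta_k}+\frac{N(t)}t-1.$$
For $t\le1$ we have $(\E|W_t|^q)^{1/q}\le C/t$. So the second term has $L^p$-norm at most $Ct^{-1}\|f\|_p$. For the first term we write
$$(P(t)f)'=e^{-t/2}P(t/2)\big[(P(t/2)f)'\big]$$
and apply \eqref{eq:xP} and \eqref{eq:grad} at time $t/2$. Altogether,
$$\|LP(t)f\|_p\le C\big(Rt^{-1/2}+t^{-1}\big)\|f\|_p\le\frac{C_p}{t^{3/2}\log(1/t)}\|f\|_p.$$
Since $C_c^\infty(\R)$ is dense in $L^p(\R,\mu)$ and $L$ is closed, the estimate extends to all $f\in L^p(\R,\mu)$.
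\end{proof}

\begin{remark}
In this example the diffusion is nondegenerate and the jumps have bounded size and finite intensity, so the jump term looks like a harmless perturbation. But it changes the tail of $\mu$ from Gaussian to $e^{-x\log x(1+o(1))}$, and this is what destroys analyticity. The example shows that Theorem \ref{thm:gap} is sharp for $\alpha=2$ and $1<p<\infty$. We make no claim of sharpness for $\alpha<2$ or for $p=1$.
\end{remark}

\end{document}
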